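\documentclass{amsart}

\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{cons}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\qcoh}{\mathrm{QCoh}}
\newcommand{\md}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\widehat{\mathbb{G}}}

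\begin{document}

\title{Affineness without the nilpotence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Mathew and Meier identifies quasi-coherent sheaves on an even
periodic derived stack with modules over its global sections, provided the stack
is quasi-affine over the moduli stack of formal groups. The known proofs go
through the Hopkins--Ravenel smash product theorem, and hence through the
nilpotence theorem. We give a direct proof that needs neither. Their role is
taken by one symmetry of the total power operation of an $E_\infty$-ring with a
finite group action. The argument handles all primes at once, and it removes the
flatness and noetherian hypotheses along with any bound on the height.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a finite group $G$ act on a commutative ring $A$. When the action on
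$\Spec A$ is free, Galois descent identifies $G$-equivariant $A$-modules with
$A^G$-modules, and there is no higher cohomology. When a geometric point of
characteristic $p$ has a stabilizer of order divisible by $p$, some equivariant
modules have cohomology in arbitrarily high degrees, and derived invariants no
longer commute with direct sums.

For an even periodic ring spectrum $R$ the dividing line lies elsewhere, because
each point of $\Spec \pi_0 R$ comes with a formal group. Complex conjugation
fixes all of $\Spec \pi_0 KU$, but it acts nontrivially on the multiplicative
formal group, and descent along $KO \to KU$ behaves as though the action were
free. Mathew and Meier found the general form of this phenomenon. Write $M_{FG}$
for the moduli stack of formal groups, and say that a derived stack
$\XX = (X, \otop)$ is \emph{$0$-affine} if
\[ \Gamma \colon \qcoh(\XX) \to \md(\Gamma(\XX, \otop)) \]
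is an equivalence of symmetric monoidal $\infty$-categories.

\begin{thm}[{Mathew--Meier \cite[Theorem 4.1]{MM}}]
If $X$ is a separated noetherian Deligne--Mumford stack and $X \to M_{FG}$ is
flat and quasi-affine, then every even periodic refinement of $X$ is $0$-affine.
\end{thm}

The hard part is that $\Gamma$ commutes with colimits. In \cite{MM} this is
deduced from a strong form of the Hopkins--Ravenel theorem
\cite[Chapter 8]{Ravenel}: the $E_n$-local sphere lies in the thick tensor-ideal
generated by $E_n$. That theorem rests in turn on the nilpotence and thick
subcategory theorems \cite{DHS, HS}, on J.~Smith's construction of finite
complexes, and on the cohomology of the Morava stabilizer groups. The deduction
in \cite{MM} also uses the Goerss--Hopkins--Miller theorem, coarse moduli spaces,
tame stacks, and a patching argument over the primes. Gregoric \cite{Gregoric}
recast the proof for $\mathrm{TMF}$ in the language of spectral stacks. The
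simplest proof we know of is that of Balderrama, Davies and Linskens
\cite[\S 1.2]{BDL}. It is short and formal once one has their theory of fpqc
spectral stacks and an integral refinement of the smash product theorem, and the
difficulty is then concentrated in the latter.

The purpose of this paper is to show that this difficulty can be avoided. We use
none of the results just listed. From chromatic homotopy theory we need only the
cohomology of $\CP^N$ and the homology of $MU$ in a complex oriented theory. The
statement becomes simpler as well.

\begin{mthm}
Let $\XX = (X, \otop)$ be an even periodic derived Deligne--Mumford stack. If the
associated map $X \to M_{FG}$ is quasi-affine, then $\XX$ is $0$-affine.
\end{mthm}

The heart of the proof is the case of a finite group.

\begin{thm}
Let a finite group $G$ act on an even periodic $E_\infty$-ring $R$. Suppose that
the stabilizer of each geometric point of $\Spec \pi_0 R$ acts faithfully on the
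formal group at that point. Then $M \mapsto M^{hG}$ commutes with colimits of
$G$-equivariant $R$-modules.
\end{thm}

Here is the reason. Let $T$ be the ring spectrum obtained from $R^{hG}$ by killing
everything induced from proper subgroups. The power operation
$x \mapsto \prod_{g} gx$ defines a stable multiplicative operation $\varphi$ from
$R$-cohomology to $T$-cohomology, and it satisfies $\varphi(gx) = \varphi(x)$.
Evaluating on projective spaces, we get a $\pi_0 T$-point of $\Spec \pi_0 R$ which
is fixed by $G$ \emph{together with its formal group}. So $T = 0$ if $G \neq 1$,
and we can induct on $G$. A general stack is then glued from finitely many
quotients by symmetric groups.

Most of the ingredients are familiar. The power operation goes back to Steenrod
and tom Dieck \cite{tomDieck}. For $C_p$ acting trivially, $\varphi$ is the
Tate-valued Frobenius of Nikolaus and Scholze \cite[\S IV.1]{NS}. In general it is
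the norm followed by geometric fixed points, which Hill, Hopkins and Ravenel show
to be a ring homomorphism \cite[\S 2.5.4]{HHR}. They also use norms to make
geometric fixed points vanish \cite[\S 10]{HHR}. Duan, Li and Shi \cite{DLS}
combine norms with Real orientations and slice differentials to prove Tate
vanishing for $E_n$ at the prime $2$, with explicit bounds. The induction over
subgroups is that of \cite[Theorem 2.3]{MNN}. The gluing is a case of \'etale
d\'evissage \cite{Rydh}, in the style of Lurie's scallop decompositions
\cite[\S 3.4]{SAG}. Our argument for conservativity is a shortened form of the one
in \cite[\S\S 3.2--3.3]{MM}. What we have not seen before is the use of the
identity $\varphi(gx) = \varphi(x)$ on the formal group in place of nilpotence.
The method needs finite stabilizers, so it does not reprove the smash product
theorem or the results of \cite{BDL} on stacks that are not Deligne--Mumford.

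Section~\ref{sec:stacks} fixes definitions and lists the standard facts that we
use. Section~\ref{sec:groups} treats finite groups, and Section~\ref{sec:main}
proves the Main Theorem. Section~\ref{sec:examples} gives examples, including one
of unbounded height.

We work with $\infty$-categories, so limits and colimits of spectra are homotopy
limits and colimits. The smash product is written $\otimes$. We recall that an
exact functor between cocomplete stable $\infty$-categories preserves all colimits
once it preserves direct sums.

\section{Derived stacks}\label{sec:stacks}

In this section we collect background material. None of it is new.

\subsection{Even periodic rings and formal groups}

An $E_\infty$-ring $R$ is \emph{even periodic} if its odd homotopy groups vanish
and $\pi_2 R \otimes_{\pi_0 R} \pi_{-2} R \to \pi_0 R$ is an isomorphism. For every
graded $\pi_* R$-module $M_*$, multiplication then gives isomorphisms
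\begin{equation}\label{eq:periodic}
M_t \otimes_{\pi_0 R} \pi_{2j} R \cong M_{t+2j}.
\end{equation}
Let $L$ be the Lazard ring. Let $MUP$ be periodic complex bordism, which is an
$E_\infty$-ring as the Thom spectrum over $\mathbb{Z} \times BU$. We use three
classical facts; see \cite[Part II, \S\S 2, 4]{Adams}, \cite[\S 8]{Strickland} and
\cite[\S 2]{Goerss}.

\begin{enumerate}
\item[(F1)] Let $E$ be a homotopy commutative ring spectrum, and suppose that
$x \in \widetilde{E}^2(\CP^N)$ restricts on $\CP^1 = S^2$ to the double suspension
of $1$. Then $1, x, \dots, x^N$ is a basis of $E^*(\CP^N)$ over $E^*$. For an even
periodic ring $R$ such classes exist, and
$\fg_R = \varinjlim_N \Spec R^0(\CP^N)$ is a formal group over $\pi_0 R$, naturally
in $R$.

\item[(F2)] The stack $M_{FG}$ has affine diagonal, and $\Spec L \to M_{FG}$ is
affine and faithfully flat.

\item[(F3)] For $R$ even periodic, $\Spec \pi_0(R \otimes MUP)$ is naturally the
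scheme of coordinates on $\fg_R$, that is,
$\Spec \pi_0 R \times_{M_{FG}} \Spec L$. For any $R$-module $M$ we have
\[ \pi_t(M \otimes MUP) \cong \pi_t M \otimes_{\pi_0 R} \pi_0(R \otimes MUP). \]
\end{enumerate}

\subsection{Quasi-coherent sheaves}

\begin{definition}
An \emph{even periodic derived stack} $\XX = (X, \otop)$ consists of a
Deligne--Mumford stack $X$, a sheaf $\otop$ of even periodic $E_\infty$-rings on
the site of affine schemes \'etale over $X$, and an isomorphism
$\pi_0 \otop \cong \mathcal{O}_X$, such that each $\pi_t \otop$ is quasi-coherent.
The formal groups $\fg_{\otop(U)}$ glue to the \emph{associated map}
$X \to M_{FG}$.
\end{definition}

An even periodic refinement of a flat map $X \to M_{FG}$ in the sense of
\cite[\S 2.2]{MM} is such an object, and its associated map is the given one. So
the Main Theorem contains the theorem of Mathew and Meier.

One sets $\qcoh(\XX) = \varprojlim_U \md(\otop(U))$, where $U$ runs over the site.
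Colimits in $\qcoh(\XX)$ are computed separately on each $U$. An object $\FF$ has
quasi-coherent homotopy sheaves $U \mapsto \pi_t \FF(U)$, and by faithfully flat
descent it is a sheaf of spectra. Like any such sheaf, it extends by
$\FF(W) = \varprojlim_{U \to W} \FF(U)$ to a functor on sheaves of spaces $W$ which
takes colimits to limits. We denote the final sheaf by $X$, so that
$\Gamma(\XX, \FF) = \FF(X)$. We will only evaluate $\FF$ on sheaves of sets, where
the following rules apply.

\begin{enumerate}
\item[(D1)] If a finite group $G$ acts freely on $W$, then
$\FF(W/G) \simeq \FF(W)^{hG}$.
\item[(D2)] $\FF$ takes a pushout along a monomorphism to a pullback.
\end{enumerate}
Indeed, free quotients and pushouts along monomorphisms are homotopy colimits.
Their hypotheses can be checked on stalks at geometric points $\xi$ of $X$. The
stalk $U_\xi$ of an affine \'etale $U$ is the set of lifts of $\xi$ to $U$.

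\begin{lemma}\label{lem:qaff}
Suppose that $X \to M_{FG}$ is quasi-affine. Then $X$ is quasi-compact with affine
diagonal, and the automorphism group of each geometric point of $X$ acts
faithfully on the formal group at that point.
\end{lemma}

\begin{proof}
The scheme $X \times_{M_{FG}} \Spec L$ is quasi-compact and surjects onto $X$, so
$X$ is quasi-compact. Since $X \to M_{FG}$ is representable and separated, the map
$X \to X \times_{M_{FG}} X$ is a closed immersion. The map
$X \times_{M_{FG}} X \to X \times X$ is affine by (F2), so the diagonal of $X$ is
affine. Finally, a representable map is injective on automorphism groups.
\end{proof}

\section{Finite group actions}\label{sec:groups}

Let $G$ be a finite group acting on an $E_\infty$-ring $R$. Write $\md_G(R)$ for
the $\infty$-category of $R$-modules in $\mathrm{Fun}(BG, \Sp)$. For a pointed
$G$-space $K$, put $R[K] = R \otimes \Sigma^\infty K$ with the diagonal action. The
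module $R[G/H_+]$ corepresents the functor $M \mapsto M^{hH}$.

\begin{definition}\label{def:free}
Suppose that $R$ is even periodic. The action is \emph{free over $M_{FG}$} if, for
every map $\beta \colon \pi_0 R \to \Omega$ to an algebraically closed field, the
group $\{g \in G : \beta g = \beta\}$ acts faithfully on $\beta^* \fg_R$.
\end{definition}

Explicitly, if $g \neq 1$ and $\beta g = \beta$, then $1 \otimes g$ is a nontrivial
automorphism of $\Omega \otimes_{\pi_0 R} R^0(\CP^N)$ for some $N$. The condition
passes to subgroups of $G$. The goal of this section is the following result.

\begin{theorem}\label{thm:groups}
If $R$ is even periodic and the action is free over $M_{FG}$, then $R$ lies in the
thick subcategory of $\md_G(R)$ generated by $R[G_+]$. In particular, the functor
$(-)^{hG} \colon \md_G(R) \to \Sp$ preserves direct sums.
\end{theorem}

\subsection{The Frobenius}

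For the moment, $R$ and the action are arbitrary. Let $\KK \subset \md_G(R)$ be
the thick subcategory generated by all the $R[G/H_+]$, and let $\II \subset \KK$
be the thick subcategory generated by those with $H \neq G$. Decomposing
$G/H \times G/H'$ into orbits shows that $\KK$ is closed under $\otimes_R$ and that
$\II$ is a tensor-ideal of $\KK$. The Verdier quotient $\QQ = \KK/\II$ is therefore
stable and symmetric monoidal, and $\KK \to \QQ$ is an exact symmetric monoidal
functor with kernel $\II$ (see \cite[Theorems I.3.3, I.3.6]{NS}).

Let $T$ be the endomorphism $E_\infty$-ring of the unit $R$ of $\QQ$. Then
\begin{equation}\label{eq:Tzero}
\pi_0 T = 0 \iff R \in \II.
\end{equation}
For a finite pointed complex $K$ with trivial action and $n \geq 0$, we have
\[ \widetilde{T}^n(K) = \pi_0 \mathrm{Map}_{\QQ}(R[K], R[S^n]), \]
and external products are given by the tensor product of $\QQ$.

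\begin{cons}\label{cons:frob}
Let $Z \mapsto Z^{\otimes G}$ be the symmetric monoidal functor
$\Sp \to \mathrm{Fun}(BG, \Sp)$ in which $G$ permutes the factors by left
translation. Since $\otimes$ is the coproduct of $E_\infty$-rings, this functor
gives the left adjoint to the forgetful functor from $E_\infty$-rings with
$G$-action to $E_\infty$-rings. That is, an equivariant $E_\infty$-map out of
$R^{\otimes G}$ is the same as an $E_\infty$-map out of the factor indexed by $1$.
Let
\[ \mu \colon R^{\otimes G} \to R \]
be the equivariant $E_\infty$-map which is the identity on that factor. On the
factor indexed by $g$, it is the automorphism $g$ of $R$.

Let $K$ be a finite pointed complex, and let $\delta_K \colon K \to K^{\wedge G}$
be the diagonal, which is equivariant for the trivial action on $K$. For
$n \geq 0$, a class $x \in \widetilde{R}^n(K)$ is a nonequivariant map
$x \colon K \to S^n \otimes R$. Here and below we omit $\Sigma^\infty$. Form the
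equivariant composite
\[ K \xrightarrow{\ \delta_K\ } K^{\otimes G}
\xrightarrow{\ x^{\otimes G}\ } (S^n)^{\otimes G} \otimes R^{\otimes G}
\xrightarrow{\ 1 \otimes \mu\ } (S^n)^{\otimes G} \otimes R, \]
and extend it $R$-linearly to a map $P(x) \colon R[K] \to R[(S^n)^{\wedge G}]$ in
$\KK$.

The representation sphere $(S^n)^{\wedge G}$ is a finite $G$-complex whose fixed
points are the diagonal $S^n$. Its remaining cells have proper stabilizers. Hence
the diagonal $\delta_n \colon R[S^n] \to R[(S^n)^{\wedge G}]$ has cofiber in $\II$,
and it is invertible in $\QQ$. We define
\[ \varphi(x) = \delta_n^{-1} \circ P(x) \in \widetilde{T}^n(K). \]
\end{cons}

\begin{proposition}\label{prop:frob}
The maps $\varphi$ extend to a morphism $R^*(-) \to T^*(-)$ of multiplicative
cohomology theories on finite complexes, and $\varphi(gx) = \varphi(x)$ for all
$g \in G$.
\end{proposition}

\begin{proof}
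The construction is natural in $K$. It preserves external products, because
$(-)^{\otimes G}$ is symmetric monoidal, $\mu$ is a ring map, and diagonals are
compatible with smash products. If $\iota_n \in \widetilde{R}^n(S^n)$ is the
suspension of $1$, then $P(\iota_n) = \delta_n$, so $\varphi(\iota_n) = \iota_n$.
Thus $\varphi$ is unital. It also commutes with the suspension isomorphism, which
is the external product with $\iota_1$. It therefore extends uniquely to negative
degrees as a stable multiplicative operation. It is additive because it is natural
and stable: on a suspension $\Sigma K$, addition is induced by the pinch map
$\Sigma K \to \Sigma K \vee \Sigma K$.

It suffices to prove invariance in degrees $n \geq 0$. Fix $g \in G$. The
permutation $h \mapsto hg$ of $G$ commutes with left translation, so it induces a
natural equivariant automorphism $r$ of $Z^{\otimes G}$. We claim that
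\[ \mu \circ g^{\otimes G} \simeq \mu \circ r \colon R^{\otimes G} \to R. \]
Indeed, both sides are equivariant $E_\infty$-maps, and both restrict to $g$ on
the factor indexed by $1$. Moreover, $r \delta_K = \delta_K$, and
$(r \otimes r) \circ x^{\otimes G} \simeq x^{\otimes G} \circ r$ by naturality.
Hence
\begin{align*}
(r \otimes \mu) \circ (gx)^{\otimes G} \circ \delta_K
&\simeq (1 \otimes \mu) \circ (r \otimes r) \circ x^{\otimes G} \circ \delta_K \\
&\simeq (1 \otimes \mu) \circ x^{\otimes G} \circ \delta_K .
\end{align*}
This says that $r \circ P(gx) \simeq P(x)$, where $r$ now acts on
$R[(S^n)^{\wedge G}]$ through the sphere. Since $r \delta_n = \delta_n$ and
$\delta_n$ is invertible in $\QQ$, this automorphism $r$ is homotopic to the
identity in $\QQ$. So $\varphi(gx) = \varphi(x)$.
\end{proof}

\subsection{Homotopy fixed points}

We now apply $\varphi$ to projective spaces.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
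We induct on the order of $G$. The case $G = 1$ is trivial, so let $G \neq 1$.

We first show that $\pi_0 T = 0$. Regard $\pi_0 T$ as a $\pi_0 R$-algebra by means
of the $G$-invariant ring map $\varphi \colon \pi_0 R \to \pi_0 T$, and consider
\[ \theta \colon \pi_0 T \otimes_{\pi_0 R} R^0(\CP^N) \to T^0(\CP^N), \qquad
b \otimes z \mapsto b \, \varphi(z). \]
Choose $x \in \widetilde{R}^2(\CP^N)$ restricting to $\iota_2$. Then $\varphi(x)$
also restricts to $\iota_2$. Applying (F1) to both $R$ and $T$ gives
\[ R^0(\CP^N) = \bigoplus_{j=0}^N \pi_{2j} R \cdot x^j, \qquad
T^0(\CP^N) = \bigoplus_{j=0}^N \pi_{2j} T \cdot \varphi(x)^j . \]
In these terms $\theta$ is the sum of the maps
$\pi_0 T \otimes_{\pi_0 R} \pi_{2j} R \to \pi_{2j} T$, and these are isomorphisms
by \eqref{eq:periodic}. So $\theta$ is an isomorphism. By
Proposition~\ref{prop:frob} we have $\theta \circ (1 \otimes g) = \theta$. Hence
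$1 \otimes g$ is the identity for all $g \in G$ and all $N$.

If $\pi_0 T$ were nonzero, it would map to an algebraically closed field $\Omega$.
All of $G$ would then fix the composite
$\beta \colon \pi_0 R \to \pi_0 T \to \Omega$ and act trivially on
$\beta^* \fg_R$. This contradicts the hypothesis.

By \eqref{eq:Tzero}, it follows that $R$ lies in the thick subcategory generated
by the $R[G/H_+]$ with $H \neq G$. For each such $H$, the inductive hypothesis
places $R$ in the thick subcategory of $\md_H(R)$ generated by $R[H_+]$. The left
adjoint to restriction, $\md_H(R) \to \md_G(R)$, is exact and sends $R$ to
$R[G/H_+]$ and $R[H_+]$ to $R[G_+]$. Thus each $R[G/H_+]$, and therefore $R$, lies
in the thick subcategory generated by $R[G_+]$.

Finally, $R[G_+]$ is compact, since it corepresents the underlying spectrum. So
$R$ is compact, and $R$ corepresents $(-)^{hG}$.
\end{proof}

\section{The affineness theorem}\label{sec:main}

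In this section we prove the Main Theorem. Throughout, $\XX = (X, \otop)$ is an
even periodic derived stack and $X \to M_{FG}$ is quasi-affine. Using
Lemma~\ref{lem:qaff}, we fix an \'etale surjection $U \to X$ from an affine scheme.
The fiber powers $U^k = U \times_X \dots \times_X U$ are affine for $k \geq 1$.

\subsection{Commutation with colimits}

Call a sheaf of sets $W$ on the \'etale site of $X$ \emph{good} if the functor
$\FF \mapsto \FF(W)$ on $\qcoh(\XX)$ preserves direct sums. Affine schemes are
good. By (D2), a pushout of good sheaves along a monomorphism is good. Hence a
quasi-compact open subscheme of an affine scheme is good, by induction on the
number of principal open subsets needed to cover it.

\begin{lemma}\label{lem:quotient}
Let $V$ be an affine scheme \'etale over $X$. Let a finite group $G$ act on $V$
over $X$, freely on each stalk. If $V' \subset V$ is a $G$-stable quasi-compact
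open subscheme, then $V'/G$ is good.
\end{lemma}

\begin{proof}
We check that the action on $R = \otop(V)$ is free over $M_{FG}$. Suppose that $g$
fixes a geometric point $v$ of the scheme $V$, and let $\xi$ be the image of $v$
in $X$. Since $g$ is an automorphism of $V$ over $X$, it induces an automorphism
$\alpha$ of $\xi$, and the action of $g$ on $v^* \fg_R$ is that of $\alpha$. If
this action is trivial, then $\alpha = 1$ by Lemma~\ref{lem:qaff}. This means that
$g$ fixes $v$ as an element of the stalk $V_\xi$, so $g = 1$.

Now $\FF \mapsto \FF(V')$ is a functor $\qcoh(\XX) \to \md_G(R)$, and it preserves
direct sums because $V'$ is good. By (D1) and Theorem~\ref{thm:groups}, so does
$\FF \mapsto \FF(V')^{hG} \simeq \FF(V'/G)$.
\end{proof}

\begin{proposition}\label{prop:colimits}
The functor $\Gamma(\XX, -)$ preserves colimits.
\end{proposition}

\begin{proof}
We must show that $X$ is good. The diagonal $U \to U^2$ is open because $U \to X$
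is \'etale, and closed because it is a section of a map of affine schemes.
Therefore the locus $V_k \subset U^k$ of pairwise distinct $k$-tuples is open and
closed, hence affine. The symmetric group $\Sigma_k$ acts on $V_k$, freely on
stalks.

Let $X_k \subset X$ be the image of $V_k$. Its stalk at $\xi$ is a point if
$|U_\xi| \geq k$, and is empty otherwise. We have $X_1 = X$. We also have
$X_k = \varnothing$ for large $k$, because the geometric fibers of the \'etale map
of affine schemes $U^2 \to U$ have bounded cardinality. (Cover $U^2$ by finitely
many standard \'etale charts.)

Put $V_k' = V_k \times_X X_{k+1}$. This is the image of the \'etale map
$V_{k+1} \to V_k$, so it is a quasi-compact open subscheme of $V_k$, and it is
$\Sigma_k$-stable. We claim that
\[ \xymatrix{
V_k'/\Sigma_k \ar[r] \ar[d] & V_k/\Sigma_k \ar[d] \\
X_{k+1} \ar[r] & X_k
} \]
is a pushout of sheaves of sets. The stalk of $V_k/\Sigma_k$ at $\xi$ is the set
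of $k$-element subsets of $U_\xi$. If $|U_\xi| \leq k$, both vertical maps are
bijections on stalks. If $|U_\xi| > k$, both horizontal maps are. This proves the
claim.

The top map is a monomorphism, and its source and target are good by
Lemma~\ref{lem:quotient}. So $X_k$ is good whenever $X_{k+1}$ is. By descending
induction, $X_1 = X$ is good.
\end{proof}

\subsection{Conservativity}

\begin{proposition}\label{prop:conservative}
If $\FF \in \qcoh(\XX)$ and $\Gamma(\XX, \FF) = 0$, then $\FF = 0$.
\end{proposition}

\begin{proof}
Let $Y = X \times_{M_{FG}} \Spec L$. This is a quasi-affine scheme, and the
projection $q \colon Y \to X$ is affine and faithfully flat. By (F3), the
cosimplicial group $\pi_t(\FF(U^{\bullet+1}) \otimes MUP)$ is the \v{C}ech complex
of $q^* \pi_t \FF$ for the \'etale cover $U \times_X Y \to Y$, whose fiber powers
are affine. So the spectral sequence of the totalization takes the form
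\[ E_2^{s,t}(\FF) = H^s(Y, q^* \pi_t \FF) \Longrightarrow
\pi_{t-s} \Gamma(\XX, \FF \otimes MUP). \]
If $Y$ is covered by $c$ affine open subsets, then $E_2^{s,t} = 0$ for $s \geq c$.
Thus only finitely many of the differentials $d_r$ are nonzero, and the spectral
sequence converges strongly. As usual, $E_*(\otop)$ is a spectral sequence of
graded commutative rings, and $E_*(\FF)$ is a module over it.
Proposition~\ref{prop:colimits} gives
$\Gamma(\XX, \FF \otimes MUP) \simeq \Gamma(\XX, \FF) \otimes MUP = 0$, so
$E_\infty(\FF) = 0$.

Let $f \in \Gamma(Y, \mathcal{O}_Y) = E_2^{0,0}(\otop)$ be a function whose
nonvanishing locus $Y_f$ is affine. For any quasi-coherent sheaf $\mathcal{H}$ on
$Y$ we have $H^s(Y, \mathcal{H})[1/f] = H^s(Y_f, \mathcal{H})$. Hence, in both
spectral sequences, every element of $E_2^{s,t}$ with $s > 0$ is killed by a power
of $f$.

We claim that some power of $f$ is a permanent cycle. Suppose that $h = f^m$, with
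$m \geq 1$, survives to $E_r(\otop)$. The class $d_r h$ has positive filtration, so
$h^j d_r h = 0$ for some $j$. Then
\[ d_r(h^{j+1}) = (j+1) h^j d_r h = 0, \]
and $h^{j+1}$ survives to the next page. The claim follows after finitely many
steps.

Now invert such a permanent cycle $h$ in $E_*(\FF)$. The localized $E_2$-page is
concentrated in $s = 0$, so there are no differentials, and
\[ \Gamma(Y_f, q^* \pi_t \FF) = E_2^{0,t}(\FF)[1/h] = E_\infty^{0,t}(\FF)[1/h] = 0. \]
Since $Y$ is quasi-affine, the affine open subsets $Y_f$ cover it. Thus
$q^* \pi_t \FF = 0$ for all $t$, and $\FF = 0$ by faithful flatness.
\end{proof}

\subsection{Completion of the proof}

What remains is the usual Morita argument \cite{SS}.

\begin{proof}[Proof of the Main Theorem]
Let $A = \Gamma(\XX, \otop)$. The functor $\Gamma \colon \qcoh(\XX) \to \md(A)$ has
the symmetric monoidal left adjoint $M \mapsto \otop \otimes_A M$. The unit
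$M \to \Gamma(\XX, \otop \otimes_A M)$ is an equivalence for $M = A$. Both sides
preserve colimits by Proposition~\ref{prop:colimits}, so it is an equivalence for
all $M$. By the triangle identity, $\Gamma$ then takes the counit to an
equivalence. Applying Proposition~\ref{prop:conservative} to its cofiber shows that
the counit is an equivalence. So the two functors are inverse symmetric monoidal
equivalences.
\end{proof}

\section{Some examples}\label{sec:examples}

We close with three illustrations. They play no part in the proof.

\begin{example}[$K$-theory]
Let $G = \{1, g\}$ act on $KU$ by complex conjugation. In this case the proof of
Theorem~\ref{thm:groups} is a one-line computation. Let
$z = [\mathcal{O}(1)] - 1 \in KU^0(\CP^2)$. Then $gz = -z + z^2$, and
$\varphi(gz) = \varphi(z)$ reads $\varphi(z)^2 = 2\varphi(z)$. Since
$1, \varphi(z), \varphi(z)^2$ is a basis of $T^0(\CP^2)$ over $\pi_0 T$, we get
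$\pi_0 T = 0$.
\end{example}

\begin{example}[Morava $E$-theory]
Let $G$ be a finite subgroup of the extended Morava stabilizer group, acting on
$E_n$. For $g \in G$, the locus where $g$ fixes both the point and its formal group
is closed in $\Spec \pi_0 E_n$. If $g \neq 1$, this locus misses the unique closed
point, so it is empty. The action is therefore free over $M_{FG}$. The Tate
construction is exact and vanishes on induced objects, so
Theorem~\ref{thm:groups} gives $E_n^{tG} = 0$ at every prime and height.
\end{example}

\begin{example}[Unbounded height]
Let $C_2$ act on $A = MUP \otimes MUP$ by exchanging the factors. The scheme
$\Spec \pi_0 A$ classifies formal groups with two coordinates $u$ and
$v = b_0 u + b_1 u^2 + \cdots$. The exchange sends $b_1$ to $-b_0^{-3} b_1$, so
$R = A[b_1^{-1}]$ inherits the action. The quotient stack
$X = (\Spec \pi_0 R)/C_2$ has an even periodic refinement by \cite[\S 2.5]{MM}.
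The two coordinates differ at every point of $\Spec \pi_0 R$. Hence
$X \times_{M_{FG}} \Spec L$ is the quotient of an affine scheme by a free action of
$C_2$, and $X \to M_{FG}$ is affine. The Main Theorem gives
\[ \md(R^{hC_2}) \simeq \md(R)^{hC_2}. \]
Every formal group over a field occurs at some point of $X$, including the
additive group in each characteristic. So this example is covered neither by
\cite[Theorem 4.1]{MM} nor by \cite[Theorem A]{BDL}.
\end{example}

\end{document}
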